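\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\theoremstyle{remark}
\newtheorem{REM}[THM]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\E{\mathbb{E}}\def\P{\mathbb{P}}
\def\Re{\operatorname{Re}}\def\g{\mathfrak{g}}\def\D{\mathfrak{D}}
\newcommand\A[1]{\textup{\textbf{(#1)}}}

\title[Density error for fractional P(I)DEs]{Error Bounds on the Densities for Random Walk Approximations of Fractional P(I)DEs of Constant or Measurable Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound pointwise the difference between the fundamental solution of $a(x)\partial_t^{\beta(x)}u=Lu$, where $L$ generates an elliptic Brownian or stable driven SDE, and the density of a Markov chain with heavy tailed waiting times. For constant $a$ and $\beta$ this improves the theorems of Kelbert, Konakov and Menozzi. The diagonal singularity in the error of the diffusive Euler scheme is lowered by one power, which is optimal in dimension $d\ge3$. General chains are handled with no smoothness of the innovations, no loss of decay and no short time remainder. The bounds also cover innovations attracted to a stable law and position dependent waiting times, two cases left open by these authors. The functions $a$ and $\beta$ need only be measurable.
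\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the approximation by random walks of the problem
\begin{equation}\label{PDE}
\begin{cases}
a(x)\,\partial_t^{\beta(x)}u(t,x)=Lu(t,x),& t>0,\ x\in\R^d,\\
u(0,x)=f(x),& x\in\R^d.
\end{cases}
\end{equation}
Here $\partial_t^\beta$ is the Caputo derivative of order $\beta\in(0,1)$, and $L$ generates an elliptic SDE driven by a Brownian motion or a symmetric stable process. The equation describes motion among traps whose strength varies with the position, see \cite{ST}. Its solution is $\E[f(X_{Z_t})]$, where $X$ solves the SDE and $Z$ is a random clock. The natural approximation is a Markov chain with step $h$ which waits a heavy tailed time at each site. We study the difference between the two densities at a time $T$.

For $a=1$ and constant $\beta$, the reference result is due to Kelbert, Konakov and Menozzi \cite[Theorems 3.1 and 3.2]{KKM}. At $T=1$ and near the diagonal, they bound the error of the Euler scheme by $Ch|x-y|^{-d}$, and they expect this to be sharp. For diffusive chains with $C^4$ innovation densities they obtain the order $h^{1/2}$, with a loss of decay at infinity and a remainder which is as large as the density when $|x-y|\le h^{1/10}$. They leave open the case of general chains with a stable limit, and that of clocks depending on the position.

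The later rates known to us for such walks concern smooth test functions and independent clocks, see Kolokoltsov \cite{K23} and Sidorenko and Kolokoltsov \cite{SK}. For position dependent clocks, convergence is proved without a rate in \cite{K09,K22}. In the absence of a clock, local limit theorems (LLTs) for diffusive chains with smooth innovations go back to Konakov and Mammen \cite{KMa}, and Konakov \cite{Ko} obtained the rate $n^{-1/2}$ after $n$ steps in small time. Bally and Rey \cite{BR} give total variation bounds. The density error of Euler schemes is studied in \cite{GL,KMe,FM}, and Pareto innovations are treated in Wasserstein distance, for additive noise, in \cite{CDSX}.

We obtain the following improvements.
\begin{itemize}
\item The error of the diffusive Euler scheme is $O(h|x-y|^{1-d})$ for $d\ge2$, outside a layer of width about $h^{1/2}$. It is $O(h)$ in total variation.
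\item For diffusive chains, a bounded innovation density with polynomial decay suffices. The error has the same decay, and there is no remainder.
\item The analogous bound holds for chains with a stable limit.
\item The bounds extend to measurable $a$ and $\beta$. In particular, a discontinuous order does not lower the rate $h$ of the diffusive Euler scheme.
\end{itemize}

Two difficulties arise. First, $X$ and $Z$ are no longer independent, so the subordination formula on which \cite{KKM} rests is not available. We invert Laplace transforms along a sector, as is done in the numerical analysis of equations with memory \cite{LST} and, for variable orders, in \cite{KSY}. A resolvent identity then reduces the error to the case of a constant discount rate, without differentiating $a$ or $\beta$. Second, we need an LLT which holds from the first step, for rough and heavy tailed innovations. We derive it from a quadratic recursion. This adapts to position dependent kernels the convolution method of Bergstr\"om for independent sums, in the form used in \cite{RY}.

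Section \ref{S_OBJ} introduces the processes. The results are stated in Section \ref{S_MAIN} and proved in Section \ref{S_PROOF}, and Section \ref{S_PERS} lists some remaining questions. Appendix \ref{APP_A} contains estimates on stable kernels. Appendix \ref{APP_B} contains the lower bounds.

\section{Probabilistic objects associated with the Cauchy Problem}\label{S_OBJ}

Let $Y$ be a standard Brownian motion in $\R^d$ (the case $\alpha=2$) or a symmetric $\alpha$-stable process with $\alpha\in(0,2)$. Let $g_s$ be the density of $Y_s$, and let
\[
X_t=x+\int_0^tb(X_s)ds+\int_0^t\sigma(X_{s-})dY_s .
\]
We write $L$, $P_t$ and $p(t,x,y)$ for the generator, semigroup and transition density of $X$. Put $\Phi(x,\lambda):=a(x)\lambda^{\beta(x)}$. Given $X$, let $S$ be the increasing process with independent increments such that
\[
\E[e^{-\lambda S_t}\mid X]=\exp\Big(-\int_0^t\Phi(X_s,\lambda)ds\Big),
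\]
and set $Z_T:=\inf\{t:S_t>T\}$.

For $h\in(0,1]$, $t_n:=nh$ and i.i.d.\ innovations $\eta_n$, define
\[
X^h_{t_{n+1}}=X^h_{t_n}+hb(X^h_{t_n})+h^{1/\alpha}\sigma(X^h_{t_n})\eta_{n+1},\qquad X_0^h=x,
\]
and let $Q$ be the transition operator of this chain. Given the chain, let $(\vartheta_n)_{n\ge1}$ be independent positive waiting times with Laplace transforms $\psi_h(X^h_{t_n},\lambda)$. Set
\[
Z_T^h:=\inf\{t_n:\ \vartheta_1+\dots+\vartheta_n>T\}.
\]
We call the waiting times \emph{exact} if $\psi_h=e^{-h\Phi}$. With exact waiting times, $a=1$ and constant $\beta$, the variable $X^h_{Z^h_T}$ is the scheme of \cite{KKM}.

Let $V,\psi$ be bounded complex Borel functions with $\inf\Re V>0$ and $\sup|\psi|<1$. We identify functions with multiplication operators and put
\[
G_Vf(x):=\E\int_0^\infty e^{-\int_0^tV(X_s)ds}f(X_t)dt,\qquad R_\psi:=h\sum_{n\ge1}Q(\psi Q)^{n-1}.
\]

\begin{PROP}[Laplace transforms]\label{P_LAP}
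Let $f$ be bounded and continuous and $\lambda>0$. With $V=\Phi(\cdot,\lambda)$, $\psi=\psi_h(\cdot,\lambda)$ and $U:=(1-\psi)/h$,
\begin{align*}
\lambda\int_0^\infty e^{-\lambda T}\E[f(X_{Z_T})]dT&=G_VVf(x),\\
\lambda\int_0^\infty e^{-\lambda T}\E[f(X^h_{Z^h_T})]dT&=R_\psi Uf(x).
\end{align*}
\end{PROP}
\begin{proof}
We have $\lambda\int_0^\infty e^{-\lambda T}\P[Z_T>t\mid X]dT=\E[e^{-\lambda S_t}\mid X]$. Hence the measure $\lambda\int_0^\infty e^{-\lambda T}\P[Z_T\in dt\mid X]dT$ has density $V(X_t)e^{-\int_0^tV(X_s)ds}$. In the same way,
\[
\lambda\int_0^\infty e^{-\lambda T}\P[Z^h_T=t_n\mid X^h]dT=(1-\psi(X^h_{t_n}))\prod_{i=1}^{n-1}\psi(X^h_{t_i}).
\]
Integrate $f$ along the paths and take expectations.
\end{proof}

Since $G_V=(V-L)^{-1}$, the Laplace transform $\hat u$ of $u(T,x)=\E[f(X_{Z_T})]$ solves $(\Phi-L)\hat u=\lambda^{-1}\Phi f$. This is the transformed version of \eqref{PDE}, and as in \cite{KSY} we take it as the meaning of that equation. We write $q(T,x,\cdot)$ and $q^h(T,x,\cdot)$ for the densities of $X_{Z_T}$ and $X^h_{Z_T^h}$. Their existence is part of the theorems below.

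\section{Assumptions and Main Results}\label{S_MAIN}

\subsection{Coefficients, Innovations and Waiting Times}
The next three conditions are always in force, for some $\Lambda\ge1$.
\begin{trivlist}
\item[\A{S}] $b$ and $\sigma$ belong to $C_b^5$.
\item[\A{UE}] $\Lambda^{-1}I\le\sigma\sigma^*\le\Lambda I$.
\item[\A{C}] $a$ and $\beta$ are Borel, $\Lambda^{-1}\le a\le\Lambda$, $\beta_0:=\inf\beta>0$ and $\beta_1:=\sup\beta<1$.
\end{trivlist}
The accuracy of a general scheme is measured by an exponent $\gamma\in(0,1]$. Put $\nu:=\alpha(1+\gamma)$.
\begin{trivlist}
\item[\A{I$_\gamma$}] The innovations have a density $\varrho$ with $|\varrho-g_1|(z)\le C(1+|z|)^{-M}$, where $M\ge d+\nu$, and $M>d+\nu$ if $\nu$ is an integer. Moreover $\int z^i(\varrho-g_1)(z)dz=0$ for every multi-index with $|i|<\nu$.
\item[\A{W$_\gamma$}] For some $\theta\in(\pi/2,\pi)$ with $\theta\beta_1<\pi/2$, the function $\psi_h(x,\cdot)$ extends continuously to $\Sigma:=\{\lambda\ne0:|\arg\lambda|\le\theta\}$ and holomorphically to its interior. The extension is Borel in $x$ and satisfies, uniformly in $(h,x,\lambda)$,
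\[
|\psi_h|\le e^{-c(|h\Phi|\wedge1)},\qquad |1-\psi_h-h\Phi|\le C|h\Phi|^{1+\gamma}.
\]
\end{trivlist}

\begin{REM}[Examples of waiting times]
On $\Sigma$ we have $\Re\Phi\ge\cos(\theta\beta_1)|\Phi|$. Also,
\begin{equation}\label{EXP}
|1-e^{-z}|\le|z|,\qquad|1-e^{-z}-z|\le2|z|^{1+\gamma}\qquad(\Re z\ge0).
\end{equation}
So exact waiting times satisfy \A{W$_\gamma$} for every $\gamma$, as do the Mittag-Leffler times $\psi_h=(1+h\Phi)^{-1}$.

Pareto times, with tail $(1+t/\epsilon)^{-\beta(x)}$ where $\Gamma(1-\beta(x))\epsilon^{\beta(x)}=ha(x)$, satisfy it with $\gamma=1\wedge(1/\beta_1-1)$. Indeed $\psi_h=1-z^\beta e^z\Gamma(1-\beta,z)$ with $z=\epsilon\lambda$. Uniformly in $\beta\in[\beta_0,\beta_1]$ and $|\arg z|\le3\pi/4$, this function is $1-\Gamma(1-\beta)z^\beta+O(|z|)$ at $0$ and vanishes at infinity. Its modulus is less than $1$ when $\Re z\ge0$, $z\neq0$. By compactness, any $\theta$ close enough to $\pi/2$ is suitable.
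\end{REM}

In the statements we use the notation
\[
\tau:=T^{\beta_0},\qquad r:=\frac{|x-y|}{\tau^{1/\alpha}},\qquad \ell_s(r):=1+\int_{r\wedge1}^1\frac{dv}{v^{1+s}}.
\]
As $r\to0$, $\ell_s(r)$ is of order $r^{-s}$, $\log(1/r)$ or $1$, according as $s>0$, $s=0$ or $s<0$. We also put $A_T:=(1\wedge T)^{-3(\beta_1-\beta_0)}$. Finally, $\mathcal L:=\log(e\tau/h)$ if $\gamma=1$ and $(a,\beta)$ is not constant, and $\mathcal L:=1$ otherwise. In the setting of \cite{KKM}, $A_T=\mathcal L=1$. Constants never depend on $h,T,x,y$.

\subsection{Diffusive case}

\begin{THM}[Error bounds, $\alpha=2$]\label{T_DIFF}
The following hold for all $T>0$, $0<h\le1\wedge\tau$, $x\in\R^d$ and almost every $y$.
\begin{trivlist}
\item[-] \textbf{Euler Scheme.} Let the innovations be standard Gaussian and the waiting times exact. For every real $k\ge0$ there is $C$ such that
\begin{multline}\label{B_EUL}
|q^h-q|(T,x,y)\le\frac{CA_Te^{CT}}{\tau^{d/2}}\exp\big(-C^{-1}r^{2/(2-\beta_0)}\big)\\
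\times\Big\{\frac h\tau\,\ell_{d-2}(r)+\frac h{\tau^{1/2}}\,\ell_{d-1}(r)+\Big(\frac h\tau\Big)^k\ell_{d-2+2k}(r)\Big\}.
\end{multline}
Moreover,
\begin{equation}\label{B_TV}
\int_{\R^d}|q^h-q|(T,x,y)dy\le CA_Te^{CT}\,\frac h\tau .
\end{equation}
\item[-] \textbf{Markov Chain.} Under \A{I$_\gamma$} and \A{W$_\gamma$} there is $C$ such that
\begin{equation}\label{B_MC}
|q^h-q|(T,x,y)\le CA_T(1+T)^C\mathcal L\,\Big(\frac h\tau\Big)^\gamma\frac{\ell_{d-2+2\gamma}(r)}{\tau^{d/2}(1+r)^{M}}.
\end{equation}
\end{trivlist}
\end{THM}

\textbf{Comments.} To compare with \cite[Theorem 3.1]{KKM}, we place ourselves under its assumptions. The densities are then continuous off the diagonal, so the bounds hold for all $y\ne x$.
\begin{trivlist}
\item[-] \textbf{Euler Scheme.} Let $T=1$ and $r=|x-y|\le1$. The choice $k=1$ gives the bound $hr^{-d}$ of \cite{KKM}. For $r\ge h^{1/2-\varepsilon}$, a large $k$ gives instead
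\[
|q^h-q|\le C_\varepsilon h\,r^{1-d}\quad(d\ge2),\qquad |q^h-q|\le C_\varepsilon h\log(e/r)\quad(d=1).
\]
The earlier bound is therefore not sharp. Unlike $r^{-d}$, the new singularity is integrable, which is why \eqref{B_TV} has no logarithm.

\item[-] \textbf{Markov Chain.} Condition \A{I$_{1/2}$} asks for mean zero, identity covariance and $\varrho(z)\le C(1+|z|)^{-M}$ with $M>d+3$. In \cite{KKM}, $\varrho$ is $C^4$, one needs $M>d(2m+1)+4$ for an integer $m\ge2(d+1)$, and the error decays with exponent at most $\lfloor m/(2-\beta)\rfloor$. The bound \eqref{B_MC} keeps the exponent $M$. It has no remainder, it replaces the condition $T^\beta\ge h^{1/5-\varepsilon}$ by $T^\beta\ge h$, and it grows only polynomially in $T$. For $d\ge3$, $T=1$ and $r\le1$, its ratio to the singularity $r^{2-d}$ of $q$ is $O(h^{1/2}/r)$. If the third moments vanish and $M>d+4$, one can take $\gamma=1$.

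\item[-] \textbf{Optimality.} For $d\ge3$, neither the orders $h$ and $h^{1/2}$ nor the singularity $\ell_{d-1}$ can be improved, see Proposition \ref{P_OPT}. That proposition also shows that $e^{CT}$ cannot be replaced by $e^{o(T)}$ in \eqref{B_EUL}. Thus, when there is a drift, the subexponential factors stated for the Euler scheme in \cite[Theorem 3.1]{KKM} have to be replaced by $e^{CT}$.
\end{trivlist}

\subsection{Strictly Stable case}
For $\alpha<2$ we add the following condition.
\begin{trivlist}
\item[\A{ST}] The L\'evy density $\mathfrak n$ of $Y$ is positive and smooth on $\R^d\setminus\{0\}$. The coefficients $b,\sigma$ are in $C_b^\infty$, and $b=0$ if $\alpha\le1$.
\end{trivlist}

\begin{THM}[Error bound, $\alpha<2$]\label{T_ST}
Under \A{ST}, \A{I$_\gamma$} and \A{W$_\gamma$} there is $C$ such that for all $T>0$, $0<h\le1\wedge\tau$, $x\in\R^d$ and almost every $y$,
\begin{equation}\label{B_ST}
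|q^h-q|(T,x,y)\le CA_T(1+T)^C\mathcal L\,\Big(\frac h\tau\Big)^\gamma\frac{\ell_{d-\alpha+\alpha\gamma}(r)}{\tau^{d/\alpha}(1+r)^{d+\alpha}}.
\end{equation}
\end{THM}

\begin{REM}
Theorem 3.2 of \cite{KKM} treats $\varrho=g_1$, for which $\gamma=1$. It is stated with less smoothness than \A{ST}, but with a stretched exponential factor in $T$. Theorem \ref{T_ST} also applies to Pareto innovations $\varrho=\mathfrak n\mathbf 1_{|z|>r_0}$, because $g_1=\mathfrak n+O(|z|^{-d-2\alpha})$ by \eqref{GDER} and Taylor's formula in $s$. For these one can take $\gamma=2/\alpha-1$ if $\alpha>1$, and any $\gamma<1$ if $\alpha\le1$. When $\gamma<1$, both \eqref{B_MC} and \eqref{B_ST} integrate to a total variation bound of order $h^\gamma$.
\end{REM}

\section{Proof of the Main Results}\label{S_PROOF}

We call (E) the Euler case of Theorem \ref{T_DIFF}, in which we set $\gamma=1$. We call (M) the Markov chain case of both theorems, and there we set $m:=M$ if $\alpha=2$ and $m:=d+\alpha$ otherwise. Define
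\begin{align*}
\text{(E)}\qquad&\bar p(t,z):=t^{-d/2}e^{-c_0|z|^2/t},&&\g(t):=e^{\omega t},\\
\text{(M)}\qquad&\bar p(t,z):=t^{-d/\alpha}(1+t^{-1/\alpha}|z|)^{-m},&&\g(t):=(1+t)^\omega .
\end{align*}
Here $c_0$ is small enough, and $\omega\ge1$ large enough, for Lemma \ref{L_HK} and Proposition \ref{P_LLT} to hold. In both cases
\begin{equation}\label{CONV}
\bar p(s)*\bar p(t)\le C\bar p(s+t),\qquad \bar p(s)\le C\bar p(t)\quad\text{if }s\le t\le2s .
\end{equation}
Let us check the first inequality in case (M), at a point $z$. If $|z|\le(s+t)^{1/\alpha}$, bound the factor with the larger time by its supremum. Otherwise one of the two arguments has norm at least $|z|/2$, and that factor is at most $C(s+t)^{(m-d)/\alpha}|z|^{-m}$. In case (M) we also use freely that $\bar p(s,z')\le C\bar p(t,z)$ when $s$ and $t$ are comparable and $|z|\le C(|z'|+t^{1/\alpha})$.

We identify integral operators with their kernels. The inequality $|K|\le\bar p(t)$ means $|K(x,y)|\le\bar p(t,x-y)$ for all $x,y$. For an operator $K$, we write $K\preceq F$ if $|Kf|\le F*|f|$ for all bounded Borel $f$. For $w\ge0$ on $(0,\infty)$, put
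\[
[w]_\kappa(z):=\int_0^\infty w(t)e^{-\kappa t}\bar p(t,z)dt .
\]
By \eqref{CONV},
\begin{equation}\label{ALG}
[w]_\kappa*[w']_\kappa\le C[w*w']_\kappa ,
\end{equation}
where $w*w'$ is the convolution on $(0,\infty)$. We call $\kappa$ \emph{admissible} if $\kappa\ge\omega$ in case (E), and if $\kappa>0$ in case (M). The symbol $C_\kappa$ denotes a quantity of the form $Ce^{C\kappa h}(1+1/\kappa)^C$. For admissible $\kappa$ we have $\g(t)e^{-\kappa t}\le C_\kappa$.

\subsection{Decomposition of the Error}
Let $V,\psi$ be as in the definition of $G_V$ and $R_\psi$, and let $U=(1-\psi)/h$. For a constant $v$ with $\Re v>0$, put
\[
G_v^h:=h\sum_{n\ge1}e^{-vt_{n-1}}Q^n,\qquad W:=v-V,\qquad W_h:=\frac{\psi-e^{-vh}}h .
\]
The Markov property and the identity
\[
e^{-\int_0^tV(X_u)du}-e^{-vt}=\int_0^te^{-vs}W(X_s)e^{-\int_s^tV(X_u)du}ds
\]
give the first formula below. The second follows from $R_\psi=h(I-Q\psi)^{-1}Q$ and $G^h_v=hQ(I-e^{-vh}Q)^{-1}$:
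\begin{equation}\label{RES}
G_V=G_v(I+WG_V),\qquad R_\psi=(I+R_\psi W_h)G_v^h .
\end{equation}
Together they give
\[
(I+R_\psi W_h)(G_v^h-G_v)(I+WG_V)=R_\psi-G_V+R_\psi(W-W_h)G_V .
\]
The error on the Laplace transforms is therefore $R_\psi U-G_VV=\mathcal E_1+\mathcal E_2$, where
\begin{equation}\label{DEC}
\begin{split}
\mathcal E_1&:=R_\psi(U-V)+R_\psi(W_h-W)G_VV,\\
\mathcal E_2&:=(I+R_\psi W_h)(G_v^h-G_v)(I+WG_V)V .
\end{split}
\end{equation}
The term $\mathcal E_1$ comes from the waiting times and $\mathcal E_2$ from the chain. The functions $V$ and $\psi$ appear only as multipliers, so their regularity plays no role. Both theorems follow from the next lemma.

\begin{LEM}[Error on the Laplace transforms]\label{L_LAP}
Let $\kappa$ be admissible, and suppose that
\begin{equation}\label{HYP}
\Re V\ge2\kappa,\quad|V|\le\mu,\quad|\psi|\le e^{-2\kappa h},\quad|1-\psi-hV|\le C(h\mu)^{1+\gamma}.
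\end{equation}
Then $G_VV\preceq C_\kappa\mu[1]_\kappa$, $R_\psi U\preceq C_\kappa\mu[1]_\kappa$, and
\[
R_\psi U-G_VV\preceq C_\kappa(\mu/\kappa)^3\,\kappa\,[w]_{\kappa/2}.
\]
In case \textup{(E)}, $w(t)=h\kappa+ht^{-1/2}+(h/t)^k$. In case \textup{(M)}, $w(t)=(h/t)^\gamma$, multiplied by $1+\log^+(1/(\kappa h))$ if $\gamma=1$ and $V$ is not constant.
\end{LEM}

\subsection{Inversion: Proof of Theorems \ref{T_DIFF} and \ref{T_ST}}
For $\lambda_*\ge1/T$, let $\Gamma$ be the boundary of $\Sigma_*:=\Sigma\cap\{|\lambda|\ge\lambda_*\}$, oriented upwards. Fix $x$ and a bounded continuous $f$. Let $u(T)$ be either expectation in Proposition \ref{P_LAP}, and let $F(\lambda)$ be the corresponding right-hand side. By dominated convergence, $F$ is continuous on $\Sigma$ and holomorphic in its interior. It grows at most polynomially on $\Sigma_*$. We claim that
\begin{equation}\label{INV}
u(T)=\frac1{2\pi i}\int_\Gamma e^{\lambda T}F(\lambda)\frac{d\lambda}\lambda .
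\end{equation}
Indeed, the $j$-fold primitive of $u$ has Laplace transform $\lambda^{-j-1}F$, which is integrable on vertical lines for large $j$. Invert it, move the line to $\Gamma$, and differentiate $j$ times. For fixed $\Gamma$, this gives the formula at almost every time. It holds at every time because $u$ is right continuous.

For $\lambda\in\Gamma$ we take $V=\Phi(\cdot,\lambda)$, $\psi=\psi_h(\cdot,\lambda)$ and
\[
\kappa:=c_1\min(\lambda_*^{\beta_0},\lambda_*^{\beta_1}),\qquad\mu:=\Lambda\max(|\lambda|^{\beta_0},|\lambda|^{\beta_1}),
\]
with $c_1$ small. Then \eqref{HYP} holds for every $\lambda_*$ if the waiting times are exact. Under \A{W$_\gamma$} it holds for $\lambda_*=1/T$, since $h\lambda_*^{\beta_0}\le1$. Moreover,
\[
\frac\mu\kappa\le C(\lambda_*\vee\lambda_*^{-1})^{\beta_1-\beta_0}\frac{|\lambda|}{\lambda_*},\qquad
\int_\Gamma|e^{\lambda T}|\Big(\frac{|\lambda|}{\lambda_*}\Big)^3\frac{|d\lambda|}{|\lambda|}\le Ce^{\lambda_*T}.
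\]
Suppose $\kappa$ is admissible, and insert Lemma \ref{L_LAP} in \eqref{INV}. Since $[1]_\kappa$ is integrable and $f$ is arbitrary, the two densities exist. For almost every $y$ they satisfy
\begin{equation}\label{MASTER}
|q^h-q|(T,x,y)\le C_\kappa e^{\lambda_*T}(\lambda_*\vee\lambda_*^{-1})^{3(\beta_1-\beta_0)}\,\kappa\,[w]_{\kappa/2}(x-y).
\end{equation}

We need one elementary integral. Let $j\ge0$, $s:=d-\alpha+\alpha j$ and $m'>s\vee0$. The substitution $t=\tau v^\alpha$ gives
\begin{multline}\label{INT}
\frac1\tau\int_0^\infty\frac{t^{-j-d/\alpha}e^{-ct/\tau}\,dt}{(1+t^{-1/\alpha}|x-y|)^{m'}}
\le\frac C{\tau^{j+d/\alpha}}\int_0^\infty\Big(1\wedge\frac vr\Big)^{m'}\frac{e^{-cv^\alpha}dv}{v^{1+s}}\\
\le\frac{C\,\ell_s(r)}{\tau^{j+d/\alpha}(1+r)^{m'}}.
\end{multline}
For the last step, bound $1\wedge(v/r)$ by $v/r$ if $r\ge1$, and split at $v=r$ and $v=1$ if $r<1$.

\begin{trivlist}
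\item[-] \textbf{Case (M).} Take $\lambda_*=1/T$. Then $C_\kappa\le C(1+T)^C$, and the logarithmic factor, when present, is at most $C(1+T)\mathcal L$. We have $\kappa=c_1/(\tau\varsigma)$ with $\varsigma=(1\vee T)^{\beta_1-\beta_0}$. Since $\bar p(\varsigma t)\le\varsigma^{m/\alpha}\bar p(t)$, the substitution $t\to\varsigma t$ replaces $\kappa$ by $c_1/\tau$ at the cost of a power of $1+T$. Now \eqref{MASTER} and \eqref{INT}, with $j=\gamma$ and $m'=m$, give \eqref{B_MC} and \eqref{B_ST}.

\item[-] \textbf{Case (E).} Fix $\lambda_0\ge1$ with $c_1\lambda_0^{\beta_0}\ge\omega$. Take $\lambda_*=\lambda_0\vee(n/T)$ for an integer $n\ge1$. Then $n\le\lambda_*T\le n+\lambda_0T$, $\kappa=c_1(\lambda_*T)^{\beta_0}/\tau$ and $\kappa h\le C\lambda_*T$. We absorb all powers of $\lambda_*T$ in $e^{C\lambda_*T}$. By \eqref{MASTER}, for almost every $y$ and all $n$, the error is at most
\[
\frac{CA_Te^{CT+Cn}}\tau\int_0^\infty\Big\{\frac h\tau+\frac h{t^{1/2}}+\frac{h^k}{t^k}\Big\}
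\exp\Big(-2c\Big[\frac{n^{\beta_0}t}\tau+\frac{r^2\tau}t\Big]\Big)\frac{dt}{t^{d/2}} .
\]
The square bracket is at least $n^{\beta_0/2}r$. We use this for one half of the exponent, and \eqref{INT} with a large $m'$ for the other half. This gives \eqref{B_EUL}, with $\exp(Cn-cn^{\beta_0/2}r)$ as the exponential factor in $r$. For $n=1\vee\lceil\epsilon r^{2/(2-\beta_0)}\rceil$,
\[
Cn-cn^{\beta_0/2}r\le C-(c\epsilon^{\beta_0/2}-C\epsilon)\,r^{2/(2-\beta_0)} .
\]
A small $\epsilon$ proves \eqref{B_EUL}. To get \eqref{B_TV}, integrate \eqref{B_EUL} with $k=3/4$ on $\{r^2\le h/\tau\}$ and with $k=2$ on the complement. On each set the last term contributes $O(h/\tau)$.\qed
\end{trivlist}

\subsection{Resolvent Estimates: Proof of Lemma \ref{L_LAP}}
We begin with the long time behaviour of products of kernels.

\begin{LEM}\label{L_PROD}
Let $K_1,\dots,K_n$ be Markov kernels with $K_i\le C_0\bar p(s_i)$ and $s_i\in[1/C_0,2]$. Put $s=\sum s_i$. Then $K_1\cdots K_n\le Ce^{Cs}\bar p(s)$ in case \textup{(E)}, and $K_1\cdots K_n\le C(1+s)^C\bar p(s)$ in case \textup{(M)}.
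\end{LEM}
\begin{proof}
Case (E) follows from \eqref{CONV}. In case (M), let
\[
B:=1\vee\max_i\sup_y\int K_i\cdots K_n(z,y)dz<\infty .
\]
A path from $x$ to $y$ with at most $n$ steps has a step of length at least $|x-y|/n$. Bound the kernel of that step pointwise. The earlier kernels integrate to $1$, and the later ones to at most $B$. Since $K_n$ is also bounded, we get for every $i$
\[
K_i\cdots K_n(x,y)\le C\min\{1,\ n^{1+m}B(1+|x-y|)^{-m}\}.
\]
Integration in $x$ gives $B\le C(n^{1+m}B)^{d/m}$. As $m>d$, we have $B\le Cn^C$, and the claim follows.
\end{proof}

\begin{LEM}[Heat kernel bounds]\label{L_HK}
For $t\le1$ and $0\le j\le4$,
\begin{equation}\label{DER}
|\nabla_x^jp(t,x,y)|+|\nabla_y^jp(t,x,y)|\le Ct^{-j/\alpha}\bar p(t,x-y).
\end{equation}
For all $t>0$ and all $j$ up to any fixed order, $|\partial_t^jP_t|\le Ct^{-j}\g(t)\bar p(t)$.
\end{LEM}
\begin{proof}
For $\alpha=2$, \eqref{DER} with a Gaussian right-hand side is the classical estimate \cite[Chapter 9, Theorem 7]{Fr}. It holds for uniformly elliptic operators whose coefficients have bounded H\"older derivatives up to order $4$. For $\alpha<2$, see Appendix \ref{APP_A}.

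It\^o's formula applied to $p(t,\cdot,y)$ gives $\partial_tp=L_xp$. Thus $|\partial_tP_t|\le Ct^{-1}\bar p(t)$ for $t\le1$. When $\alpha<2$, we use here Taylor's formula for jumps smaller than $t^{1/\alpha}$, and $\mathfrak n\le Ct^{-1}\bar p(t)$ with \eqref{CONV} for the others. Differentiating $P_{s_1+\dots+s_j}=P_{s_1}\cdots P_{s_j}$ once in each variable gives $\partial_t^jP_t=(\partial_sP_s|_{s=t/j})^j$, which proves the claim for $t\le1$. For $t>1$, write $\partial_t^jP_t=P_{t-1/2}\,\partial_s^jP_s|_{s=1/2}$ and apply Lemma \ref{L_PROD}.
\end{proof}

The next result is proved in Section \ref{S_LLT}.

\begin{PROP}[LLT from the first step]\label{P_LLT}
For all $h\in(0,1]$ and $n\ge1$,
\[
|Q^n-P_{t_n}|\le Cw_*(t_n)\g(t_n)\bar p(t_n),
\]
where $w_*(t):=ht^{-1/2}$ in case \textup{(E)} and $w_*(t):=(1\wedge h/t)^\gamma$ in case \textup{(M)}.
\end{PROP}

\begin{LEM}[Constant discount rate]\label{L_RES}
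Let $\kappa$ be admissible, $\Re v\ge2\kappa$, and let $j\ge1$ be an integer. Then $G_{2\kappa}\preceq C_\kappa[1]_\kappa$, $G^h_{2\kappa}\preceq C_\kappa[1]_\kappa$, and
\[
G_v^h-G_v\preceq C_\kappa\big[w_*+(1\wedge h/t)^j+h|v|+(h|v|)^j\big]_\kappa .
\]
\end{LEM}
\begin{proof}
By \eqref{CONV}, we may compare a term at $t_n$ with an integral over $[t_n,t_{n+1}]$. Lemma \ref{L_HK} and Proposition \ref{P_LLT} then give the first two bounds, and also
\[
h\sum_{n\ge1}|e^{-vt_{n-1}}|\,|Q^n-P_{t_n}|\le C_\kappa[w_*]_\kappa .
\]
It remains to compare $h\sum_{n\ge1}F(t_n)$ with $G_v(x,y)$, where $F(t):=e^{-v(t-h)}p(t,x,y)$. By \eqref{EXP},
\[
\Big|\int_h^\infty F(t)dt-G_v(x,y)\Big|\le C_\kappa\big[h|v|+\mathbf 1_{t\le h}\big]_\kappa(x-y).
\]
The Euler--Maclaurin formula of order $j$ gives
\[
\Big|h\sum_{n\ge1}F(t_n)-\int_h^\infty F(t)dt\Big|\le C\sum_{i<j}h^{i+1}|F^{(i)}(h)|+Ch^j\int_h^\infty|F^{(j)}(t)|dt .
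\]
For $t\ge h$, Lemma \ref{L_HK} gives $h^i|F^{(i)}(t)|\le C_\kappa(h|v|+h/t)^ie^{-\kappa t}\bar p(t,x-y)$. Hence the last term is at most $C_\kappa[(h|v|+h/t)^j\mathbf 1_{t\ge h}]_\kappa(x-y)$. So are the boundary terms, by comparison with the integral over $[h,2h]$, where $h/t\ge1/2$.
\end{proof}

The analysis of the time error in \cite{KKM} corresponds to $j=1$. The gain near the diagonal comes from taking $j$ large.

\begin{proof}[Proof of Lemma \ref{L_LAP}]
By \eqref{HYP}, $|G_Vf|\le G_{2\kappa}|f|$ and $|R_\psi f|\le G^h_{2\kappa}|f|$. So $G_V$ and $R_\psi$ are $\preceq C_\kappa[1]_\kappa$. We have $|U|\le C\mu$, by \eqref{HYP} if $h\mu\le1$, and because $|U|\le2/h$ otherwise. This proves the first two assertions.

Let $\Re v\ge2\kappa$ and $|v|\le\mu$. Since $W_h=(1-e^{-vh})/h-U$, \eqref{EXP} and \eqref{HYP} give
\[
|W|+|W_h|\le C\mu,\qquad|U-V|+|W_h-W|\le C\mu(h\mu)^\gamma .
\]
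Take $v=2\kappa$. Since $(h\kappa)^j\le C_\kappa h\kappa$, Lemma \ref{L_RES} gives $G_v^h-G_v\preceq C_\kappa[w_0]_\kappa$, where $w_0:=w_*+(1\wedge h/t)^j+h\kappa$. By \eqref{DEC} and \eqref{ALG}, $\mathcal E_1+\mathcal E_2\preceq C_\kappa\mu[B]_\kappa$ with
\[
B(t):=(h\mu)^\gamma(1+\mu t)+w_0(t)+\mu(1+\mu t)\int_0^tw_0(s)ds .
\]
As $(1+\kappa t)^3\le Ce^{\kappa t/2}$, it suffices to show that
\begin{equation}\label{GOAL}
B(t)\le C_\kappa(\mu/\kappa)^2(1+\kappa t)^3w(t).
\end{equation}

In case (E), take $j\ge2\vee k$. Then $w_0\le w$, and $\int_0^tw_0\le Ch(1+\kappa t)$ because $\kappa\ge1$. Since $h\mu\le(\mu/\kappa)w$, \eqref{GOAL} follows.

In case (M), take $j=1$. We have $(h\mu)^\gamma\le(h/t)^\gamma(1+\mu t)$ and $h\kappa\le C_\kappa(h\kappa)^\gamma\le C_\kappa(h/t)^\gamma(1+\kappa t)$. Further, $\int_0^tw_*\le Ct(h/t)^\gamma$ if $\gamma<1$. If $\gamma=1$, then
\[
\int_0^tw_*\le h\big(1+\log^+(t/h)\big)\le h\big(1+\log^+(1/(\kappa h))\big)(1+\kappa t).
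\]
This gives \eqref{GOAL}, with the logarithm when $\gamma=1$.

Finally, suppose in case (M) that $\gamma=1$ and $V$ is constant. Take $v=V$ instead, so that $W=0$ and $|W_h|\le Ch\mu^2$. By \eqref{RES}, $R_\psi-G_V=G_v^h-G_v+R_\psi W_hG_v^h$. We may therefore replace $B$ by $h/t+h\mu(1+\mu t)\le(h/t)(1+\mu t)^2$, and no logarithm appears.
\end{proof}

\subsection{Spatial Error: Proof of Proposition \ref{P_LLT}}\label{S_LLT}
Put $E_n:=Q^n-P_{t_n}$. Until the last step we are in case (M). Let $\varepsilon:=h^{1/\alpha}$ and $\varrho_h:=\varepsilon^{-d}\varrho(\cdot/\varepsilon)$. Since $h|b|\le C\varepsilon$,
\[
Q(x,y)=|\det\sigma(x)|^{-1}\varrho_h\big(\sigma(x)^{-1}(y-x-hb(x))\big)\le C\bar p(h,x-y).
\]
We use \A{I$_\gamma$} in the following form. If $|\nabla^j\Theta|\le\delta^{-j}$ for $0\le j\le4$, then
\begin{equation}\label{MOM}
\Big|\int\Theta(z)(\varrho_h-g_h)(z)dz\Big|\le C(\varepsilon/\delta)^\nu .
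\end{equation}
To see this, let $j=\lceil\nu\rceil\le4$, and subtract from $\Theta(\varepsilon z)$ its Taylor polynomial of degree $j-1$. The remainder is at most $C\min(\zeta^j,\zeta^{j-1})$, where $\zeta=\varepsilon|z|/\delta$. If $\nu<j$, integrate it against $|z|^{-d-\nu}$. If $\nu=j$, use $\int|z|^j|\varrho-g_1|dz<\infty$.

\begin{LEM}[One step]\label{L_STEP}
There is $t_*\in(0,1]$ such that for $0<h\le t\le t_*$,
\[
|E_1P_t|+|P_tE_1|\le C(h/t)^{1+\gamma}\bar p(t).
\]
\end{LEM}
\begin{proof}
Fix $x$ and $z_0$. Put $\delta:=t^{1/\alpha}$ and $B:=\bar p(t,x-z_0)$. We treat $E_1P_t(x,z_0)$ and $P_tE_1(z_0,x)$ together, setting respectively
\begin{align*}
\phi&=p(t,\cdot,z_0),&J(z)&=|\det\sigma(x)|^{-1},&w_s(z)&=\sigma(x)^{-1}(z-x-sb(x)),\\
\phi&=p(t,z_0,\cdot),&J(z)&=|\det\sigma(z)|^{-1},&w_s(z)&=\sigma(z)^{-1}(x-z-sb(z)).
\end{align*}
For $0<s\le t$, let $I_s(f):=\int\phi(z)J(z)f(w_s(z))dz$ and $F(s):=I_s(g_s)$. Then $I_h(\varrho_h)$ equals $QP_t(x,z_0)$ in the first case and $P_tQ(z_0,x)$ in the second. We claim that
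\begin{equation}\label{CLAIM}
|I_h(\varrho_h-g_h)|\le C(h/t)^{1+\gamma}B,\qquad|F''(s)|\le Ct^{-2}B .
\end{equation}
Let $K:=1+2\|b\|_\infty$. Take a smooth $\chi$ equal to $1$ on $\{|z-x|\le K\delta\}$, vanishing for $|z-x|\ge2K\delta$, with $|\nabla^j\chi|\le C\delta^{-j}$. We prove \eqref{CLAIM} separately for $\chi\phi$ and $(1-\chi)\phi$. Note that either $b=0$ or $t\le\delta$.

\emph{Near part.} On $\{|z-x|\le3K\delta\}$ we have $\nabla w_s=\pm\sigma(x)^{-1}+O(\delta)$. For small $t_*$, $w_s$ is thus a diffeomorphism of this ball onto its image. Its inverse has bounded derivatives of orders $1$ to $5$ in $(s,w)$. A change of variables gives $I_s(f)=\int\Theta_s(w)f(w)dw$, with $\Theta_s$ compactly supported. By \eqref{DER},
\[
|\partial_s^i\nabla^j\Theta_s|\le Ct^{-i}\delta^{-j}B,\qquad i+j\le4 .
\]
The first claim now follows from \eqref{MOM}, since $(\varepsilon/\delta)^\nu=(h/t)^{1+\gamma}$. The generator $\mathcal A$ of $Y$ commutes with derivatives and satisfies $\|\mathcal A\Theta\|_\infty\le Ct^{-1}(\|\Theta\|_\infty+\delta^2\|\nabla^2\Theta\|_\infty)$. As $F''(s)=\E[(\partial_s+\mathcal A)^2\Theta_s(Y_s)]$, the second claim follows too.

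\emph{Far part.} For $|z-x|\ge K\delta$ we have $s\|b\|_\infty\le|z-x|/2$, so $|w_s(z)|$ is comparable to $|z-x|$. For $|w|\ge c\delta$ and $i+j\le2$,
\begin{gather*}
|\varrho_h-g_h|(w)\le C\varepsilon^{M-d}|w|^{-M}\le C(h/t)^{1+\gamma}\bar p(t,w),\\
|\partial_s^i\nabla^jg_s(w)|\le Ct^{-i}\delta^{-j}\bar p(t,w).
\end{gather*}
The second line is explicit for $\alpha=2$ and follows from \eqref{GDER} otherwise. It implies $|\partial_s^2[g_s(w_s(z))]|\le Ct^{-2}\bar p(t,z-x)$. Both claims follow by \eqref{CONV}.

\emph{Conclusion.} By \eqref{CLAIM}, $F(h)=F(0+)+hF'(0+)+O((h/t)^2B)$. In the first case $F(s)=\E[\phi(x+sb(x)+\sigma(x)Y_s)]$. Hence $F(0+)=\phi(x)$ and $F'(0+)=L\phi(x)=\partial_t\phi(x)$. In the second case, regard $F(s)$ as a function of $x$. For $f\in C_c^\infty$,
\[
\int fF(s)\,dx=\int\phi(z)\E[f(z+sb(z)+\sigma(z)Y_s)]dz=\int\phi f+s\int\phi Lf+o(s),
\]
and $\int\phi Lf=\int f\partial_t\phi$. The functions $F(0+)$, $F'(0+)$ and $\partial_t\phi$ are continuous in $x$, being uniform limits of continuous functions. So again $F(0+)=\phi(x)$ and $F'(0+)=\partial_t\phi(x)$. By Lemma \ref{L_HK}, the kernel of $P_{t+h}$ at the same pair of points is also $\phi(x)+h\partial_t\phi(x)+O((h/t)^2B)$. Subtracting proves the lemma.
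\end{proof}

We now follow two sizes of the error, namely
\[
e_n:=\sup_{x,y}\frac{|E_n(x,y)|}{\bar p(t_n,x-y)},\qquad
v_n:=\sup_x\int|E_n(x,y)|dy\ \vee\ \sup_y\int|E_n(x,y)|dx .
\]
By \eqref{CONV}, $e_n\le C^n$ when $t_n\le1$.

\smallskip
\emph{Step 1: a quadratic recursion.} Let $n\ge2$ with $t_n\le t_*$, and put $i=\lfloor n/2\rfloor$, $j=n-i$. Then $E_n=E_iP_{t_j}+P_{t_i}E_j+E_iE_j$. Telescoping the first two terms gives
\[
E_n=\sum_{l=0}^{i-1}Q^lE_1P_{t_{n-1-l}}+\sum_{l=0}^{j-1}P_{t_{n-1-l}}E_1Q^l+E_iE_j .
\]
In both sums $n-1-l\ge n/3$, so Lemma \ref{L_STEP} gives each term a factor $Cn^{-1-\gamma}$. In $\int E_i(x,z)E_j(z,y)dz$, one of $|x-z|$ and $|z-y|$ is at least $|x-y|/2$. We bound that factor pointwise and integrate the other. Hence, for some $C_1\ge1$,
\begin{align}
v_n&\le C_1n^{-\gamma}\big(1+\max_{l<n}v_l\big)+v_iv_j,\label{RV}\\
e_n&\le C_1n^{-\gamma}\big(1+\max_{l<n}e_l\big)+C_1(e_iv_j+v_ie_j).\label{RE}
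\end{align}

\emph{Step 2: starting the recursion.} We show that
\begin{equation}\label{SEED}
\lim_{h\to0}v_n=\|\varrho^{*n}-g_n\|_{L^1}\ \text{ for fixed }n,\qquad\lim_{n\to\infty}\|\varrho^{*n}-g_n\|_{L^1}=0 .
\end{equation}
The second statement is Gnedenko's theorem, whose proof we recall. By \eqref{MOM}, $|\hat\varrho-\hat g_1|\le C|\xi|^\nu$ with $\nu>\alpha$. So $\hat\varrho(n^{-1/\alpha}\xi)^n\to\hat g_1(\xi)$, and $|\hat\varrho|\le e^{-c|\xi|^\alpha}$ near $0$. Also $\hat\varrho\in L^2$, and $\sup|\hat\varrho|<1$ outside any neighbourhood of $0$. The convergence therefore holds in $L^1(d\xi)$. Fourier inversion and Scheff\'e's lemma conclude.

For the first statement, take any sequence $h\to0$ and any points $x_h$. Along a subsequence, $\sigma(x_h)\to\sigma_0$. For a kernel $K$ depending on $h$, put $K^\sharp(z,z'):=\varepsilon^dK(x_h+\varepsilon z,x_h+\varepsilon z')$. Write $K\rightsquigarrow f$ if $|K^\sharp(z,z')|\le C(1+|z-z'|)^{-m}$ and, for every fixed $z$,
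\[
K^\sharp(z,\cdot)\to f(\cdot-z)\quad\text{and}\quad K^\sharp(\cdot,z)\to f(z-\cdot)\quad\text{in }L^1 .
\]
By dominated convergence, $K\rightsquigarrow f$ and $K'\rightsquigarrow f'$ imply $KK'\rightsquigarrow f*f'$. Let $f^0:=|\det\sigma_0|^{-1}f(\sigma_0^{-1}\cdot)$.

We have $Q\rightsquigarrow\varrho^0$. Indeed $h\|b\|_\infty/\varepsilon\to0$, so the argument of $\varrho$ in $Q^\sharp$ converges to $\sigma_0^{-1}(z'-z)$ locally in $C^1$. On a fixed ball, this argument is eventually injective in each variable, with Jacobian bounded below. We can therefore replace $\varrho$ there by a continuous $L^1$ approximation, for which convergence is clear. The bound on $Q^\sharp$ controls the complement of the ball.

We also have $P_h\rightsquigarrow g_1^0$. The kernel $P_h^\sharp$ is the transition density at time $1$ of the SDE with coefficients $h\varepsilon^{-1}b(x_h+\varepsilon\cdot)$ and $\sigma(x_h+\varepsilon\cdot)$. These are uniformly Lipschitz and converge locally uniformly to $0$ and $\sigma_0$. Hence $P_h^\sharp(z,\cdot)\to g_1^0(\cdot-z)$ weakly. By \eqref{DER}, the kernels $P_h^\sharp$ are uniformly Lipschitz and dominated. So the convergence is pointwise, and holds in $L^1$ in each variable.

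Thus $E_n\rightsquigarrow(\varrho^{*n}-g_n)^0$. The integrals of $|E_n(x_h,\cdot)|$ and $|E_n(\cdot,x_h)|$ both tend to $\|\varrho^{*n}-g_n\|_{L^1}$. Since the points $x_h$ were arbitrary, \eqref{SEED} follows.

\smallskip
\emph{Step 3: induction.} Let $\epsilon_0:=1/(12C_1)$. By \eqref{SEED} we can choose $N$ with $4C_1N^{-\gamma}\le\epsilon_0/2$, and then $h_1\le t_*/(2N)$, such that for $h\le h_1$,
\[
v_n\le3\quad(n<N),\qquad v_n\le\epsilon_0\quad(N\le n<2N).
\]
Choose $B\ge1$, independent of $h$, with $e_n\le B$ for $n<2N$. Let $h\le h_1$, $n\ge2N$ and $t_n\le t_*$, so that $i,j\ge N$. Induction in \eqref{RV} gives $v_n\le\epsilon_0/2+\epsilon_0^2\le\epsilon_0$. Induction in \eqref{RE} then gives $e_n\le(\epsilon_0/4+1/6)B\le B$. Using \eqref{RE} once more, with $n\le3i\le3j$, we get
\[
n^\gamma e_n\le2C_1B+\tfrac12\max_{l<n}l^\gamma e_l .
\]
Hence $e_n\le Cn^{-\gamma}$ whenever $h\le h_1$ and $t_n\le t_*$.

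\smallskip
\emph{Step 4: all times, in both cases.} In case (E) we use \cite[Theorem 2.3]{GL}. It states that, for uniformly elliptic $C_b^3$ coefficients and on bounded time intervals,
\[
|E_n(x,y)|\le Ch\,t_n^{-(d+1)/2}e^{-c|x-y|^2/t_n}.
\]
This proves the proposition for $t_n\le2$.

In each remaining situation we can write $n=n_1+\dots+n_J$, with $t_{n_l}\in[c,2]$ and $|E_{n_l}|\le Ch^\gamma\bar p(t_{n_l})$. In case (M) with $h>h_1$, take $n_l=1$. Otherwise take $n_l\in[n_0,2n_0]$, where $n_0=\lfloor t_*/(2h)\rfloor$ in case (M) and $n_0=\lfloor1/h\rfloor$ in case (E). Then
\[
E_n=\sum_{l=1}^JQ^{n_1}\cdots Q^{n_{l-1}}E_{n_l}P_{t_{n_{l+1}}}\cdots P_{t_{n_J}},\qquad J\le Ct_n .
\]
Lemma \ref{L_PROD} and \eqref{CONV} give the result for $\omega$ large enough.\qed

\section{Perspectives}\label{S_PERS}

Several points are not settled here. For variable orders, the factor $A_T$ results from using only the extreme values of $\beta$, and we do not claim that it is sharp as $T\to0$. We do not know whether the logarithm $\mathcal L$ is needed. For the stable Euler scheme, \eqref{B_ST} keeps the singularity $|x-y|^{-d}$ of \cite{KKM}; lowering it by our method requires a stable analogue of the estimate of \cite{GL}. Finally, coefficients depending on time are outside the scope of the Laplace transform argument.

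\appendix
\section{Derivatives of Stable Kernels}\label{APP_A}

Assume \A{ST}. We use a standard fact. Let $\mathfrak m$ be smooth off the origin and satisfy, for some $\rho>0$,
\begin{equation}\label{SYMB}
|\nabla^l\mathfrak m(\xi)|\le C_l|\xi|^{\rho-l},\qquad l\ge0 .
\end{equation}
Then its inverse Fourier transform is bounded by $C|z|^{-d-\rho}$ off the origin. Indeed, the dyadic piece at $|\xi|\approx2^n$ contributes at most $C_N2^{n(d+\rho)}(1+2^n|z|)^{-N}$.

The characteristic exponent $\Xi$ of $Y$ is homogeneous of degree $\alpha$, and smooth and positive off the origin. Apply the fact to $\xi^j(e^{-s\Xi}-1)/s$ and to $\xi^j\Xi^ie^{-s\Xi}$, where $\xi^j$ is a monomial of degree $j$. Uniformly in $s>0$, this gives
\begin{equation}\label{GDER}
|\nabla^jg_s(z)|\le Cs|z|^{-d-\alpha-j},\qquad|\partial_s^i\nabla^jg_s(z)|\le C|z|^{-d-\alpha i-j}\quad(i\ge1).
\end{equation}

We now prove \eqref{DER}. Put $\Xi_\zeta(\xi):=\Xi(\sigma^*(\zeta)\xi)-i\langle b(\zeta),\xi\rangle$. Let $k_t(\zeta,z)$ and $\mathcal H_t(\zeta',\zeta,z)$ have Fourier transforms $e^{-t\Xi_\zeta}$ and $(\Xi_\zeta-\Xi_{\zeta'})e^{-t\Xi_\zeta}$ in $z$. Set
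\[
\tilde p(t,x,y):=k_t(y,y-x),\qquad H(t,x,y):=\mathcal H_t(x,y,y-x).
\]
The parametrix representation states that $p=\sum_{n\ge0}\tilde p\otimes H^{\otimes n}$, where $\otimes$ is convolution in time and composition in space. See \cite[Theorem 3.1]{K00} and \cite[Section 3]{KMe}. We differentiate this series by the classical device of diagonal derivatives $\D:=\nabla_x+\nabla_y$, as in \cite[Chapter 9]{Fr}.

For $t\le1$,
\[
|\nabla_\zeta^i\nabla_z^jk_t|+t\,|\nabla^i_{(\zeta',\zeta)}\nabla_z^j\mathcal H_t|\le Ct^{-j/\alpha}\bar p(t,z).
\]
Indeed, scaling reduces this to $t=1$, with the bounded drift $t^{1-1/\alpha}b$. Each symbol is then the sum of a Schwartz function and an integrable function satisfying \eqref{SYMB} with $\rho=\alpha$, with uniform bounds.

The operator $\D$ acts only on the variables $(\zeta',\zeta)$, and it preserves the vanishing of $\mathcal H_t$ on $\{\zeta'=\zeta\}$. Therefore
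\begin{equation}\label{HB}
|\nabla_x^j\D^i\tilde p(t)|\le Ct^{-j/\alpha}\bar p(t),\qquad|\nabla_x^j\D^iH(t)|\le Ct^{-j/\alpha}\bar H(t),
\end{equation}
where $\bar H(t,z):=(\mathsf N\wedge1)\mathsf N^{-d-\alpha}$ and $\mathsf N:=t^{1/\alpha}+|z|$. Note that $\bar p=t\,\mathsf N^{-d-\alpha}$. The function $\bar H$ is integrable on $(0,1)\times\R^d$, so $\epsilon(t):=\int_0^t\int\bar H$ tends to $0$ with $t$. In a space-time convolution, one of the two arguments has $\mathsf N$ at least a fixed fraction of the total. Bounding that factor pointwise and integrating the other gives
\begin{equation}\label{HH}
\bar H\otimes\bar H\le C\epsilon(t)\bar H,\qquad\bar p\otimes\bar H\le C(\epsilon(t)\bar p+t\bar H)\le C\bar p .
\end{equation}

Integration by parts gives $\D(KK')=(\D K)K'+K\D K'$ and $\nabla_x(KK')=(\D K)K'+K\nabla_xK'$. Consider a product $\tilde p(s_0)H(s_1)\cdots H(s_n)$ with $\sum s_l=t$. These rules move every $\nabla_x$ onto a factor with $s_l\ge t/(n+1)$, and the other factors receive only derivatives $\D$. For $i+j\le4$ this produces at most $(n+1)^4$ terms. By \eqref{HB} and \eqref{HH}, for $n\ge1$,
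\[
|\nabla_x^j\D^i(\tilde p\otimes H^{\otimes n})(t)|\le C^n\epsilon(t)^{n-1}t^{-j/\alpha}\bar p(t).
\]
The series converges for small $t$. Since $\nabla_y=\D-\nabla_x$, this proves \eqref{DER} for small $t$. The Chapman--Kolmogorov equation and \eqref{CONV} extend it to $t\le1$.

\section{Lower Bounds}\label{APP_B}

\begin{PROP}\label{P_OPT}
Let $\alpha=2$, $a=1$, let $\beta$ be constant, and let the waiting times be exact.
\begin{trivlist}
\item[\textup{(i)}] Let $d\ge3$ and $s<d-1$. One cannot replace $\ell_{d-1}$ by $\ell_s$ in \eqref{B_EUL} for any $k>1$, nor in \eqref{B_MC} for $\gamma=1/2$. The orders $h$ and $h^{1/2}$ are attained in total variation.
\item[\textup{(ii)}] For $d=1$, $b=\sigma=1$ and $k=1$, one cannot replace $e^{CT}$ by $e^{o(T)}$ in \eqref{B_EUL}, whatever the constant in front of $r^{2/(2-\beta)}$.
\end{trivlist}
\end{PROP}
\begin{proof}
The clocks are now independent of the spatial motions, and $Z_T^h$ has the law of $h\lceil Z_T/h\rceil$. We use the following classical facts, see \cite{MS}. The density $\mathsf z$ of $Z_1$ is bounded and continuous on $[0,\infty)$, with $\mathsf z(0)=1/\Gamma(1-\beta)$. For $\chi>0$, $\E[e^{\chi Z_T}]$ is the Mittag-Leffler function at $\chi T^\beta$, which is equivalent to $\beta^{-1}\exp(\chi^{1/\beta}T)$ as $T\to\infty$. We take $x=0$.

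(i) Let $T=1$. We use one example for each scheme.

For the chain, take $b=0$ and $\sigma=I$. Let the coordinates of $\eta$ be independent and standard Gaussian, except the first. That one has a bounded compactly supported density with mean $0$, variance $1$ and third moment $m_3\ne0$. Put $\epsilon_h:=h^{1/2}$ and $\mathcal D:=\frac{m_3}6\partial_1^3$.

For the Euler scheme, take $X=(F(Y^1),Y^2,\dots,Y^d)$ with $F(z)=2z+1-\cos z$. Its coefficients satisfy \A{S} and \A{UE}, and $\sigma_{11}=F'\circ F^{-1}$. Put $\epsilon_h:=h$ and $\mathcal D:=\frac12(L_*^2-L^2)$, where $L_*^2$ is the square of $L$ computed with frozen coefficients. The operator $\mathcal D$ involves only $\partial_1$. Its leading term $-\frac12\sigma_{11}^3\sigma_{11}'\partial_1^3$ does not vanish at $0$. We pass to the coordinates in which $X=Y$, which changes the bounds only by constants.

In both examples $P_t$ is now the heat semigroup, and $\mathcal D=\sum_{j=1}^3c_j\partial_1^j$ with $c_j\in C_b^\infty$ and $c_3(0)\ne0$. Taylor's formula gives
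\[
(Q-P_h)f=h\epsilon_h\big(\mathcal Df+O(h^{1/2}\|f\|_{C_b^6})\big).
\]
By telescoping, $\|E_nf\|_\infty\le Ct_n\epsilon_h\|f\|_{C_b^6}$. For a Schwartz function $f$, the same sum shows that $\epsilon_h^{-1}E_nf\to\int_0^tP_u\mathcal DP_{t-u}f\,du$ as $h\to0$ and $t_n\to t$. If $f$ is odd in $z_1$, then $P_tf(0)=0$ for all $t$. By dominated convergence,
\[
\lim_{h\to0}\frac1{\epsilon_h}\int f\,(q^h-q)\,dy=\mathcal J(f):=\int_0^\infty\!\!\int_0^\infty\mathsf z(u+v)\,P_u\mathcal DP_vf(0)\,du\,dv .
\]

Take $f=\partial_1\phi$, where $\hat\phi\in C_c^\infty(\R^d\setminus\{0\})$ is radial, nonnegative and not zero. Put $f_\rho:=f(\cdot/\rho)$ for $\rho\le1$. By scaling,
\[
\frac{\mathcal J(f_\rho)}\rho=\sum_{j=1}^3\rho^{3-j}\iint\mathsf z(\rho^2(u+v))\,P_u\big[c_j(\rho\,\cdot)\,\partial_1^jP_vf\big](0)\,du\,dv .
\]
The integrands are bounded by $C(1\wedge u^{-d/2})e^{-cv}$, which is integrable since $d\ge3$. Hence
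\[
\lim_{\rho\to0}\frac{\mathcal J(f_\rho)}\rho=\frac{4\,\mathsf z(0)c_3(0)}{(2\pi)^d}\int\frac{\xi_1^4}{|\xi|^4}\hat\phi(\xi)d\xi\ne0 .
\]
In particular, the total variation distance is at least $c\epsilon_h$ for small $h$.

Suppose the bounds held with $\ell_s$. We may assume $s>d-2$. In the Euler case $|f_\rho(z)|\le C_\rho|z|$, so by \eqref{B_TV} the region $|z|\le h^{1/2}$ contributes $O(h^{3/2})$ to $\int f_\rho(q^h-q)$. Outside this region, the last term of \eqref{B_EUL} contributes $o(h)$, because $k>1$. In both cases we would get $|\mathcal J(f_\rho)|\le C\int|f_\rho(z)|\ell_s(|z|)dz\le C\rho^{d-s}=o(\rho)$. This is a contradiction.

(ii) Here $Q=P_h$. Let $f(y)=e^{\xi y}-1$ with $\xi>0$, and put $\chi=\xi+\xi^2/2$. Then
\[
\frac1h\int f\,(q^h-q)\,dy=\frac1h\E\big[e^{\chi Z_T^h}-e^{\chi Z_T}\big]\ge\chi\,\E\Big[\Big(\Big\lceil\frac{Z_T}h\Big\rceil-\frac{Z_T}h\Big)e^{\chi Z_T}\Big].
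\]
Since $Z_T$ has a density, the right-hand side tends to $\frac\chi2\E[e^{\chi Z_T}]$ as $h\to0$. On the other hand, $|f(y)|\le\xi|y|e^{\xi|y|}$, and Young's inequality gives $\xi|y|\le\epsilon r^{2/(2-\beta)}+C_\epsilon\xi^{2/\beta}T$. The improved estimate would therefore bound the left-hand side by $\exp(o(T)+C\xi^{2/\beta}T)$, with $C$ independent of $\xi$. Letting $T\to\infty$ gives $\xi^{1/\beta}\le C\xi^{2/\beta}$, which is false for small $\xi$.
\end{proof}

\end{document}
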